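\documentclass[amsmath,amssymb,aps,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{Three-body Tan relations for quantum gases in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the momentum distribution of one-dimensional mixtures with contact interactions three orders beyond Tan's law. The statistics, masses and finite couplings of the species are arbitrary, and the gas may be held in a smooth trap or on a ring. We prove that the even part of the distribution of species $\sigma$ is $C_\sigma/k^4+D_\sigma/k^6+W_\sigma/|k|^7+\OO(|k|^{-15/2})$ and give all the coefficients. $D_\sigma$ is fixed by the internal and center of mass energies of colliding pairs and by the three-body contacts. $W_\sigma$ is a linear combination of three-body contacts alone, with weights that are explicit algebraic functions of the masses and couplings. It vanishes in the integrable models, but is generically nonzero in a thermal Bose-Fermi mixture and for an impurity in a Bose gas. The tail is then not a power series in $1/k$, and the Green's function contains a term $x^6\ln|x|$. For equal masses the $W_\sigma$ add up to zero. The expansion holds for any finite number of particles and any state with finite energy moments, in or out of equilibrium.
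\end{abstract}

\maketitle

\section{Introduction}

In an ultracold gas the range of the interatomic forces is usually the shortest length in the problem, and the interaction can be replaced by a condition on the wave-function at coinciding points. Tan \cite{Tan} found that this condition alone fixes the decay of the momentum distribution, $n(k)\sim C/k^4$, and relates the amplitude $C$, the contact, to thermodynamics. In 1D this decay was obtained for the Lieb-Liniger gas by Olshanii and Dunjko \cite{OD} and for spin-$\frac12$ fermions by Barth and Zwerger \cite{BZ}. P\^{a}\c{t}u and Kl\"umper \cite{PK} extended it to trapped mixtures with arbitrary statistics, masses and couplings. It was later recognized that some hypotheses are needed, since atom losses \cite{BD} and hard walls \cite{AMAV} change the amplitude.

In higher dimensions the corrections to Tan's law are also universal. The $1/k^6$ term of the Fermi gas measures the energy of close pairs \cite{WC,EKP}, and the subleading tail of 3D bosons involves a three-body contact \cite{CW,BKP}. The 1D results are more limited. Long short distance expansions are available for impenetrable bosons \cite{VT}. For the Lieb-Liniger gas the $x^4$ term of the Green's function was related to the local three-body correlator in \cite{ODML}, where the $1/k^6$ tail was left as an open question. Higher tails of spin-orbit coupled fermions were expressed through two-body operators in \cite{QZZ}. For identical anyons, whose distribution decays like $1/k^2$, a three-body contact appears at order $1/k^3$ \cite{HBB}. For the general mixture of \cite{PK} we are not aware of any coefficient beyond the leading one.

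In this article we obtain the tail of the general mixture through order $|k|^{-7}$, with a proved bound on the remainder. The last term is of a new kind. In \cite{OD,PK} the tail is computed by adding the contributions of separate pair cusps, each of which produces integer powers of $1/k$. This is not legitimate when three particles are within a distance $1/|k|$ of each other. That region contributes an odd power of $1/|k|$, unless the masses and couplings are specially related. We therefore work with the exact equation for the Fourier transform of the wave-function in one coordinate, which requires very little regularity and is valid at all multiple collisions.

The paper is organized as follows. Section \ref{S2} defines the model and the correlators. The expansion is stated in Sect.~\ref{S3} and proved in Sect.~\ref{S4}. The Green's function is treated in Sect.~\ref{S5}, particular mixtures in Sect.~\ref{S6} and the integrable models in Sect.~\ref{S7}. Conclusions are in Sect.~\ref{S8}, and two lemmas are proved in the Appendices.

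\section{Model and correlation functions}\label{S2}

We consider $N$ particles divided into species, each bosonic or fermionic, and write $i\in I_\sigma$ if particle $i$ belongs to species $\sigma$. With $\hbar=1$ the Hamiltonian, defined by its quadratic form, is
\be\label{ham}
H=T+\sum_{i<j}g_{ij}\delta(x_i-x_j)+V\, ,\qquad T=-\sum_i\frac{\partial_i^2}{2m_i}\, ,\qquad V=\sum_iV_i(x_i)\, .
\ee
All parameters depend only on the species, and we label them by particles or by species as convenient. The couplings are finite and of either sign. We use
\[
\mu_{ij}=\frac{m_im_j}{m_i+m_j}\, ,\qquad c_{ij}=2\mu_{ij}g_{ij}=-\frac{2}{a_{ij}}\, ,
\]
where $a_{ij}$ is the scattering length. On the line we assume that each $V_i$ is smooth, that it and each of its derivatives are polynomially bounded, and that it tends to $+\infty$ at least like a positive power of $|x|$. This includes the traps of \cite{PK}. On a ring of length $L$ the $V_i$ are smooth and periodic, possibly zero. In that case $k\in2\pi\mathbb{Z}/L$ and integrals over physical momenta become sums.

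The momentum distribution and its even part are
\be
n_\sigma(k)=\sum_{i\in I_\sigma}\int\prod_{j\ne i}dx_j\left|\int e^{-ikx_i}\psi\,dx_i\right|^2 ,\qquad \bar n_\sigma(k)=\frac{n_\sigma(k)+n_\sigma(-k)}2\, .
\ee
They coincide in every time-reversal invariant state, in particular in thermal equilibrium.

Let $\phi_{ij}$ be the restriction of $\psi$ to $x_i=x_j=X$, and $\xi_{ijl}$ its restriction to $x_i=x_j=x_l$. They are functions of $N-1$ and $N-2$ coordinates, and $\|\cdot\|$ denotes the $L^2$ norm in these coordinates. Let $H_{ij}$ be the Hamiltonian (\ref{ham}) in which $i$ and $j$ are replaced by one particle of mass $m_i+m_j$, with potential $V_i+V_j$ and couplings $g_{il}+g_{jl}$. We need four correlators:
\begin{align}
\GG_{\sigma\sigma'}&=\sum\|\phi_{ij}\|^2=\int g^{(2)}_{\sigma\sigma'}(x,x)\,dx\, ,&
\GG_{\sigma\sigma'\sigma''}&=\sum\|\xi_{ijl}\|^2=\int g^{(3)}_{\sigma\sigma'\sigma''}(x,x,x)\,dx\, ,\\
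\mathcal K_{\sigma\sigma'}&=\sum\|\partial_X\phi_{ij}\|^2\, ,&
\mathcal E_{\sigma\sigma'}&=\sum\Big[\re\langle\phi_{ij},(H\psi)|_{x_i=x_j}\rangle-\langle\phi_{ij},H_{ij}\phi_{ij}\rangle\Big]\, .
\end{align}
The sums run over distinct $i\in I_\sigma$, $j\in I_{\sigma'}$, $l\in I_{\sigma''}$. We call $\GG_{\sigma\sigma'\sigma''}$ the three-body contact. $\mathcal K$ measures the squared momentum of a colliding pair. In an eigenstate $\mathcal E$ is a sum of the forms $\langle\phi_{ij},(E-H_{ij})\phi_{ij}\rangle$, so it measures the energy left for the relative motion of the pair. In a mixed state all these quantities are averaged with the statistical weights.

\section{Tail of the momentum distribution beyond the contact}\label{S3}

\subsection{Warm up. Three particles}

Consider three slow particles. One collision gives a pair the momenta $\pm k$ with amplitude $-c_{ij}/k^2$, which is the origin of Tan's law. Two collisions produce momenta $k(\theta_1,\theta_2,\theta_3)$, $\sum_i\theta_i=0$, with amplitude $\mathcal A(\theta)/k^4$, where
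\be\label{amp}
\mathcal A(\theta)=\frac{1}{T(\theta)}\sum_{i=1}^3\frac{\lambda_i}{\theta_i^2}\, ,\qquad T(\theta)=\sum_{i=1}^3\frac{\theta_i^2}{2m_i}\, ,\qquad \lambda_i=g_{jl}(c_{ij}+c_{il})\, ,
\ee
and $\{i,j,l\}=\{1,2,3\}$. At $\theta_1=1$ the phase space is proportional to $|k|$, which suggests a term $|k|^{-7}$. The interference between one and three collisions has the same order. This power counting is not used in the proof, but it motivates the following definitions.

Let $\Pf_{23}[\Phi]$ be the Hadamard finite part of $\int\Phi(1,t,-1-t)\,dt/2\pi$. We put $\beta_{1;23}=\Pf_{23}[\mathcal A]$ and define $\beta_{2;13}$, $\beta_{3;12}$ by permuting the labels. With $\gamma_j=2\mu_{1j}c_{1j}$ we set
\be\label{wdef}
w_{1;23}=\Pf_{23}[\mathcal A^2]+2\gamma_2\left(g_{23}\beta_{1;23}+g_{13}\beta_{2;13}\right)+2\gamma_3\left(g_{23}\beta_{1;23}+g_{12}\beta_{3;12}\right) .
\ee

These integrals are elementary. We have $T(1,t,-1-t)=(t-z_2)(t-\bar z_2)/2\mu_{23}$, where
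\be
z_1=1\, ,\quad z_2=-\frac{m_2}{m_2+m_3}+i\frac{\mu_{23}}{m_*}\, ,\quad z_3=-1-z_2\, ,\qquad m_*=\sqrt{\frac{m_1m_2m_3}{m_1+m_2+m_3}}\, .
\ee
The finite part is the mean of the integrals passing above and below the real poles, so for $\Phi=\mathcal A$ or $\mathcal A^2$ it equals $\re[i\operatorname{Res}_{t=z_2}\Phi]$. The numerator of $\mathcal A$ at the pole is
\be\label{Omega}
\Omega=\sum_i\frac{\lambda_i}{z_i^2}=-\frac1{z_2z_3}\sum_i\frac{c_{ij}c_{il}}{m_i}\,z_i\, .
\ee
The second form follows by collecting the coefficient of $c_{ij}c_{il}$ and using $0=T(z)=z_j^2/2\mu_{ij}+z_l^2/2\mu_{il}+z_jz_l/m_i$. The simple pole of $\mathcal A$ and homogeneity give $\beta_{i;jl}=m_*\re(z_i^2\Omega)$. Adding the residue at the double pole of $\mathcal A^2$ we find
\be\label{w}
w_{1;23}=m_*\re\left\{\Omega\left[\frac{m_*^2}{\mu_{23}}\Omega+4im_*\left(\frac{\lambda_2}{z_2^3}-\frac{\lambda_3}{z_3^3}\right)+2\gamma_2(g_{23}+g_{13}z_2^2)+2\gamma_3(g_{23}+g_{12}z_3^2)\right]\right\} .
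\ee
We will also need
\be\label{d}
d_{1;23}=c_{12}c_{13}c_{23}\left(\frac{\mu_{12}+\mu_{13}}{\mu_{23}}+\frac{\mu_{12}}{\mu_{13}}+\frac{\mu_{13}}{\mu_{12}}\right) .
\ee

\subsection{General case}

The two three-particle constants (\ref{w}) and (\ref{d}) suffice for any $N$.

\begin{thm}\label{main}
Let $\rho$ be a pure or mixed $N$-particle state with $\operatorname{Tr}\rho H^{2s}<\infty$ for all $s\in\mathbb N$. Then, for $|k|\to\infty$,
\be\label{tail}
\bar n_\sigma(k)=\frac{C_\sigma}{k^4}+\frac{D_\sigma}{k^6}+\frac{W_\sigma}{|k|^7}+\OO\big(|k|^{-15/2}\big)\, ,
\ee
where $C_\sigma=\sum_{\sigma'}c_{\sigma\sigma'}^2\GG_{\sigma\sigma'}$ and
\begin{align}
D_\sigma&=\sum_{\sigma'}c_{\sigma\sigma'}^2\left[4\mu_{\sigma\sigma'}\mathcal E_{\sigma\sigma'}+\frac{10\,m_\sigma^2}{(m_\sigma+m_{\sigma'})^2}\mathcal K_{\sigma\sigma'}\right]-\sum_{\sigma',\sigma''}d_{\sigma;\sigma'\sigma''}\,\GG_{\sigma\sigma'\sigma''}\, ,\label{D}\\
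W_\sigma&=\frac12\sum_{\sigma',\sigma''}w_{\sigma;\sigma'\sigma''}\,\GG_{\sigma\sigma'\sigma''}\, .\label{W}
\end{align}
\end{thm}

The first term is the result of \cite{PK}. The bracket in (\ref{D}) is the 1D counterpart of the pair terms of \cite{WC,EKP}. The hypothesis holds for all eigenstates and canonical Gibbs states (the level counting function grows polynomially, see Appendix \ref{A1}), and it is preserved by the time evolution.

\section{Derivation of the expansion}\label{S4}

Both sides of (\ref{tail}) are sums of the contributions of $\re\psi$ and $\operatorname{Im}\psi$, so we take $\psi$ real and $k$ large and positive. We compute the distribution $n(k)$ of particle $1$ without using any exchange symmetry, and abbreviate $\phi_j=\phi_{1j}$, $\xi_{jl}=\xi_{1jl}$. The $\phi_j$ are regarded as functions of $x_2,\dots,x_N$.

\subsection{Functions with cusps}

For a pair $b=(jl)$ let $x_b=x_j-x_l$ and $\nu_b=e_j-e_l$, where $e_j$ are the coordinate vectors. Let $\tau_b$ be the restriction to $x_b=0$, with adjoint $\tau_b^*h=\delta(x_b)h$. The planes $x_b=0$ divide configuration space into sectors. We denote by $\PP_0$ the real functions that are uniformly H\"older continuous with exponent $3/4$ in each sector, with local norms decaying faster than any power of $\langle x\rangle=(1+|x|^2)^{1/2}$. We denote by $\PP$ the continuous $f$ with $f,\nabla f\in\PP_0$. On the ring the decay condition is dropped and $x_b$ is taken modulo $L$. If $f\in\PP$ then $\tau_bf\in\PP$, and the jump of $\nabla f$ across $x_b=0$ has the form $(J_bf)\nu_b$ with $J_bf\in\PP_0$.

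Let $\mathcal S$ be the real span of the products $v\psi$, where $\psi$ is real and in the domain of all powers of $H$, and $v$ is real, smooth and polynomially bounded together with each derivative.

\begin{lem}\label{reg}
We have $\mathcal S\subset\PP$, and each of the weighted H\"older norms of $v\psi$ and $\nabla(v\psi)$ is bounded by a constant times $\|(1+H^2)^s\psi\|$ for some $s$. Moreover
\be\label{jumps}
J_{jl}\phi_j=(c_{1l}+c_{jl})\,\xi_{jl}\, ,\qquad J_b\phi_m=c_b\,\tau_b\phi_m\quad(m\notin b)\, .
\ee
\end{lem}

The proof is in Appendix \ref{A1}. Every remainder below is controlled by finitely many of these norms. The final error is therefore at most a constant times $\|(1+H^2)^s\psi\|^2k^{-15/2}$, and the theorem for mixed states follows by averaging.

From now on $b$ is a pair in $\{2,\dots,N\}$ and $p=-i\nabla$. For functions, $\OO(\cdot)$ refers to the $L^2$ norm. The letter $u$ stands for a $k$-independent element of $\PP_0$, which may differ from term to term.

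We call a real function $M$ admissible if $M(\theta)=\int e^{i\theta\cdot y}d\mathfrak m(y)$ for a complex measure with finite absolute moments of all orders. Products and translates of admissible functions are admissible. So are the functions of one linear form of $\theta$ which are smooth and integrable together with all their derivatives. The main example is the symbol of the free resolvent,
\be
R=\Big(\frac{k^2}{2m_1}+T'\Big)^{-1}=k^{-2}r(p/k)\, ,\qquad r(\theta)=\Big(\frac1{2m_1}+\sum_{j\ge2}\frac{\theta_j^2}{2m_j}\Big)^{-1},
\ee
where $T'$ is the kinetic energy of particles $2,\dots,N$. Writing $r=\int_0^\infty e^{-t/r}dt$ as a superposition of Gaussians shows that $r$ and $\theta_jr$ are admissible.

Finally, $\Pf_{m,b}[\Phi]$ denotes the finite part of $\int\Phi\,dt/2\pi$ along the line $\theta=-e_m+t\nu_b$. For $b=(jl)$ and $m=j$ or $l$ this is the line $\theta_j+\theta_l=-1$ of Sect.~\ref{S3}, with $t^2=\theta_l^2$ or $\theta_j^2$ respectively, and we write $\Pf_{jl}$.

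\begin{lem}\label{mult}
Let $f\in\PP$, let $M$ be admissible, and put $f_k=e^{-ikx_m}f$. Then
\begin{align}
M(p/k)f_k&=e^{-ikx_m}\left[M(-e_m)f+iu/k\right]+\OO(k^{-3/2})\, ,\label{B1}\\
\tau_bM(p/k)f_k&=e^{-ikx_m}\left[M(-e_m)\tau_bf-k^{-1}\Pf_{m,b}[M/t^2]\,J_bf+iu/k\right]+\OO(k^{-3/2})\, ,\label{B2}\\
\langle f_k,M(p/k)f_k\rangle&=M(-e_m)\|f\|^2+\frac1{2k^2}\sum_{j,l}\partial_j\partial_lM(-e_m)\langle\partial_jf,\partial_lf\rangle\nonumber\\
&\quad+k^{-3}\sum_b\Pf_{m,b}[M/t^4]\,\|J_bf\|^2+\OO(k^{-7/2})\, .\label{B3}
\end{align}
If $S\in C_c^\infty(\mathbb R\setminus\{0\})$ and $e$ is a fixed nonzero vector, then pointwise
\be\label{B4}
|M(p/k)S(e\cdot p/k)f|\le\mathrm{const}\,\langle x\rangle^{-N}\Big[k^{-7/4}+k^{-1}\sum_{b:\,e\cdot\nu_b\ne0}\langle kx_b\rangle^{-2}\Big]\, .
\ee
If $h\in\PP$ is a function on the plane $x_b=0$, $s=1,2$ and $b'\ne b$, then
\be\label{B5}
\tau_bR^s\tau_b^*e^{-ikx_m}h=k^{1-2s}\Pf_{m,b}[r^s]\,e^{-ikx_m}h+\OO(k^{-2s})\, ,\qquad
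\tau_{b'}R^s\tau_b^*e^{-ikx_m}h=\OO(k^{1/2-2s})\, .
\ee
\end{lem}

The proof is in Appendix \ref{A2}. We use two further standard facts. First, the trace inequality $\|\tau_bf\|^2\le\mathrm{const}\,(k\|f\|^2+k^{-1}\|\nabla f\|^2)$ and the form of $R$ give the operator bounds
\be\label{ops}
\|R^{1/2}\|=\OO(k^{-1})\, ,\qquad\|\tau_bR^{1/2}\|=\OO(k^{-1/2})\, ,\qquad\|\partial_jR^{1/2}\|=\OO(1)\, .
\ee
Second, as a function of one coordinate an element of $\PP_0$ has at most $N$ H\"older pieces. Its Fourier transform in that coordinate is thus $\OO(k^{-3/4})$, with rapid decay in the other coordinates. For an element of $\PP$ one integration by parts improves this to $\OO(k^{-7/4})$. Now suppose that
\[
U=\sum_me^{-ikx_m}\left[f_m+(h_m+iu)/k\right]+\OO(k^{-3/2})\, ,\qquad f_m\in\PP,\quad h_m\in\PP_0\, ,
\]
where the $x_m$ are distinct coordinates, and that $U'$ has the same form. Products of terms with different phases are then $\OO(k^{-7/4})$, and the terms linear in $iu$ with equal phases are imaginary. Hence
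\be\label{prod}
\re\langle U,U'\rangle=\sum_m\left[\langle f_m,f_m'\rangle+k^{-1}\big(\langle f_m,h_m'\rangle+\langle h_m,f_m'\rangle\big)\right]+\OO(k^{-3/2})\, .
\ee
On the plane $x_j=x_l$ the terms $m=j$ and $m=l$ have the same phase and must be added before (\ref{prod}) is applied.

\subsection{Fourier transform of the wave-function}

In a term labeled by $j,l$ the constants $\lambda_1,\lambda_j,\lambda_l$ and the amplitude $\mathcal A$ refer to the triple $(1,j,l)$. By (\ref{jumps}), $g_{1j}J_{jl}\phi_j=\lambda_l\xi_{jl}$. Two identities will be used repeatedly:
\begin{align}
r\,\big(\lambda_1+\lambda_j/\theta_j^2+\lambda_l/\theta_l^2\big)&=\mathcal A&&\text{on the line of }\Pf_{jl}\, ,\label{id1}\\
r\,\big(g_bc_{1m}+g_{1m}c_b/t^2\big)&=c_{1m}c_b/t^2&&\text{on the line of }\Pf_{m,b},\ m\notin b\, .\label{id2}
\end{align}
The first is the definition (\ref{amp}). The second holds because there $1/r=1/2\mu_{1m}+t^2/2\mu_b$. Since $\Pf[t^{-2}]=\Pf[t^{-4}]=0$, it will remove the contributions of two separate pairs from $W_\sigma$.

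\begin{lem}\label{ft}
Let $\tilde\varphi=\int e^{-ikx_1}\varphi\,dx_1$. For every $\varphi\in\mathcal S$,
\be\label{F1}
\tilde\varphi=-k^{-2}\sum_{m\ge2}e^{-ikx_m}\left[c_{1m}\tau_{1m}\varphi+iu/k\right]+\OO(k^{-7/2})\, .
\ee
For the wave-function itself, $b=(jl)$ and both signs of $k$,
\be\label{F2}
\tau_b\tilde\psi=-k^{-2}\sum_{m\ge2}e^{-ikx_m}\left[c_{1m}\tau_b\phi_m+iu/k\right]+\frac{\beta_{1;jl}}{|k|^3}\,e^{-ikx_j}\xi_{jl}+\OO(|k|^{-7/2})\, .
\ee
\end{lem}

\begin{proof}
For $\varphi=v\psi$ the product rule gives $(H-V)\varphi=\eta+\sum_i\partial_i\eta_i$ in the sense of distributions. Here $\eta=v(H-V)\psi-(Tv)\psi$ and $\eta_i=-\psi\,\partial_iv/m_i$ are again in $\mathcal S$. Transforming in $x_1$ we obtain the exact equation
\be\label{exact}
\tilde\varphi=-RQ-RQ'+R\tilde\eta+R\Big(ik\tilde\eta_1+\sum_{j\ge2}\partial_j\tilde\eta_j\Big)\, ,\qquad
Q=\sum_mg_{1m}e^{-ikx_m}\tau_{1m}\varphi\, ,\quad Q'=\sum_bg_b\tau_b^*\tau_b\tilde\varphi\, .
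\ee
By Lemma \ref{reg}, $\tilde\varphi$ and $\tau_b\tilde\varphi$ are $\OO(k^{-7/4})$ for every $\varphi\in\mathcal S$. We insert this on the right, use (\ref{B1}) and (\ref{B2}) for $RQ$, and use (\ref{ops}) for the other terms. Since $g_{1m}r(-e_m)=c_{1m}$, we find for every $\varphi\in\mathcal S$
\[
\tilde\varphi=-k^{-2}\sum_mc_{1m}e^{-ikx_m}\tau_{1m}\varphi+\OO(k^{-11/4})\, ,\qquad\tau_b\tilde\varphi=\OO(k^{-2})\, .
\]
A second insertion gives $RQ'=\OO(k^{-7/2})$ and $R\tilde\eta=\OO(k^{-4})$. By (\ref{B1}) with $M=r$ and $M=\theta_jr$, the last term of (\ref{exact}) is $k^{-3}\sum_me^{-ikx_m}iu+\OO(k^{-15/4})$. This proves (\ref{F1}).

For $\varphi=\psi$ the $\eta_i$ vanish and $\tau_bR\tilde\eta=\OO(k^{-7/2})$. Equation (\ref{B2}) gives, for $s=1,2$,
\be\label{RQ}
\tau_bR^sQ=k^{-2s}\sum_mg_{1m}e^{-ikx_m}\Big[(2\mu_{1m})^s\tau_b\phi_m-\frac1k\Pf_{m,b}[r^s/t^2]\,J_b\phi_m+\frac{iu}k\Big]+\OO(k^{-2s-3/2})\, .
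\ee
As $\tau_bRQ'=\OO(k^{-3})$, the leading term of (\ref{F2}) is correct up to $\OO(k^{-3})$. Substituting it in $Q'$ and using (\ref{B5}) and (\ref{ops}),
\[
\tau_bRQ'=-k^{-3}g_b\sum_mc_{1m}\Pf_{m,b}[r]\,e^{-ikx_m}\tau_b\phi_m+\OO(k^{-7/2})\, .
\]
We add this to (\ref{RQ}) with $s=1$. The finite parts with $m\notin b$ cancel by (\ref{id2}), and those with $m=j,l$ combine into $\beta_{1;jl}$ by (\ref{id1}). This proves (\ref{F2}) for $k>0$, and complex conjugation gives it for $k<0$.
\end{proof}

\subsection{Diagonal terms}

We now set $\varphi=\psi$ and $\eta=(H-V)\psi$ in (\ref{exact}), and write $\simeq$ for equality up to $\OO(k^{-15/2})$. Because $RQ'=\OO(k^{-7/2})$ and $R\tilde\eta=\OO(k^{-4})$,
\be\label{split}
n(k)=\|\tilde\psi\|^2\simeq\|RQ\|^2+2\re\langle R^2Q,Q'\rangle+\|RQ'\|^2-2\re\langle R^2Q,\tilde\eta\rangle\, .
\ee
We evaluate the last three terms with (\ref{prod}), noting that $g_{1m}r^2(-e_m)=\gamma_m$. From (\ref{B1}) and (\ref{F1}),
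\be\label{T1}
-2\re\langle R^2Q,\tilde\eta\rangle\simeq\frac2{k^6}\sum_j\gamma_jc_{1j}\langle\phi_j,\tau_{1j}\eta\rangle\, .
\ee
In $\|RQ'\|^2$ only the leading term of (\ref{F2}) matters, by (\ref{ops}), and (\ref{B5}) gives
\be\label{T2}
\|RQ'\|^2\simeq\frac1{k^7}\sum_{j<l}\lambda_1^2\Pf_{jl}[r^2]\,\|\xi_{jl}\|^2+\frac1{k^7}\sum_{b,\,m\notin b}g_b^2c_{1m}^2\Pf_{m,b}[r^2]\,\|\tau_b\phi_m\|^2 .
\ee
Next, $\langle R^2Q,Q'\rangle=\sum_bg_b\langle\tau_bR^2Q,\tau_b\tilde\psi\rangle$, so (\ref{F2}) and (\ref{RQ}) give
\begin{align}
2\re\langle R^2Q,Q'\rangle\simeq{}&2\sum_{j<l}\bigg\{-\frac{\lambda_1(\gamma_j+\gamma_l)}{k^6}+\frac{\lambda_1}{k^7}\Pf_{jl}\Big[r^2\Big(\frac{\lambda_j}{\theta_j^2}+\frac{\lambda_l}{\theta_l^2}\Big)\Big]+\frac{g_{jl}(\gamma_j+\gamma_l)\beta_{1;jl}}{k^7}\bigg\}\|\xi_{jl}\|^2\nonumber\\
&+2\sum_{b,\,m\notin b}g_bc_{1m}\Big\{-\frac{\gamma_m}{k^6}+\frac{g_{1m}c_b}{k^7}\Pf_{m,b}[r^2/t^2]\Big\}\|\tau_b\phi_m\|^2 .\label{T3}
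\end{align}
The first term of (\ref{split}) is $\sum_{j,l}X_{jl}$ with $X_{jl}=g_{1j}g_{1l}\langle e^{-ikx_j}\phi_j,R^2e^{-ikx_l}\phi_l\rangle$. For $j=l$ we apply (\ref{B3}), using $1/r(-e_j+\theta)=1/2\mu_{1j}-\theta_j/m_j+\sum_l\theta_l^2/2m_l$:
\begin{align}
\sum_jX_{jj}\simeq{}&\sum_jc_{1j}^2\bigg\{\frac{\|\phi_j\|^2}{k^4}+\frac1{k^6}\Big[\frac{12\mu_{1j}^2}{m_j^2}\|\partial_j\phi_j\|^2-4\mu_{1j}\langle\phi_j,T'\phi_j\rangle\Big]\bigg\}\nonumber\\
&+\frac1{k^7}\sum_{j<l}\Pf_{jl}\Big[r^2\Big(\frac{\lambda_j^2}{\theta_j^4}+\frac{\lambda_l^2}{\theta_l^4}\Big)\Big]\|\xi_{jl}\|^2+\frac1{k^7}\sum_{b,\,m\notin b}g_{1m}^2c_b^2\Pf_{m,b}[r^2/t^4]\,\|\tau_b\phi_m\|^2 .\label{T4}
\end{align}

\subsection{Off-diagonal terms}

For $j\ne l$ the regularity of Lemma \ref{reg} is not sufficient, and we use (\ref{F2}) a second time. Take a smooth real $\chi$ equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac13,\frac13]$, and let $\chi_j=\chi(\theta_j)$ with $\theta=p/k$. Inserting
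\[
1=(1-\chi_j)+\chi_j(1-\chi_l)+\chi_j\chi_l
\]
next to $R^2$ splits $X_{jl}$ into $X^{(1)}+X^{(2)}+X^{(3)}$.

In $X^{(1)}$ particle $j$ has a momentum $|q|\ge k/4$. We apply (\ref{F2}) with $j$ in the role of particle $1$ and $(1l)$ in the role of $b$. By (\ref{jumps}) it reads
\be\label{swap}
\int e^{-iqx_j}\phi_l\,dx_j=-q^{-2}\sum_{m\ne1,j}e^{-iqx_m}\left[J_{jm}\phi_l+iu/q\right]+\frac{\beta_{j;1l}}{|q|^3}e^{-iqx_l}\xi_{jl}+\OO(|q|^{-7/2})\, .
\ee
The transform of $R^2e^{-ikx_j}\phi_j$ in $x_j$ has norm $\OO(k^{-4}\langle q+k\rangle^{-7/4})$. After integration over $q$, the remainder in (\ref{swap}) therefore contributes $\OO(k^{-15/2})$. In the other terms we recognize $e^{-iqx_m}h$ as the transform of $\tau_{jm}^*h$. Defining
\[
Y_m[\Phi]=\tau_{jm}\big[(1-\chi_j)\,\Phi\,r^2\big](p/k)\,e^{-ikx_j}\phi_j\, ,
\]
we obtain
\begin{align*}
\frac{X^{(1)}}{g_{1j}g_{1l}}\simeq{}&-\sum_{m\ne1,j}\Big\{k^{-6}\langle Y_m[\theta_j^{-2}],e^{-ikx_l}J_{jm}\phi_l\rangle+k^{-7}\langle Y_m[\theta_j^{-3}],e^{-ikx_l}iu\rangle\Big\}\\
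&+k^{-7}\beta_{j;1l}\langle Y_l[|\theta_j|^{-3}],e^{-ikx_l}\xi_{jl}\rangle\, .
\end{align*}
The three symbols are admissible, so the $Y_m$ are given by (\ref{B2}). They carry the phase $e^{-ikx_m}$, and by (\ref{prod}) only $m=l$ contributes. Thus
\[
\re X^{(1)}\simeq\bigg\{-\frac{\gamma_j\lambda_j}{k^6}+\frac{\lambda_j\lambda_l}{k^7}\Pf_{jl}\Big[\frac{(1-\chi_j)r^2}{\theta_j^2\theta_l^2}\Big]+\frac{\gamma_jg_{1l}\beta_{j;1l}}{k^7}\bigg\}\|\xi_{jl}\|^2 .
\]
The same argument with $j$ and $l$ exchanged gives $\re X^{(2)}$. The additional factor $\chi_j$ equals $1$ at $\theta=-e_l$, so it appears only inside the finite part. On the line $\theta_j+\theta_l=-1$ we have $\chi_j\chi_l=0$, and the cutoffs in the two finite parts add up to $1$.

It remains to bound $X^{(3)}$. Choose $S\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $1$ on $[\frac13,\frac53]$. Then $X^{(3)}=g_{1j}g_{1l}k^{-4}\langle U,U'\rangle$, where
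\[
U=\chi_j\chi_l\,e^{-ikx_j}\phi_j\, ,\qquad U'=r^2(p/k)\,e^{-ikx_l}S(p_l/k)\phi_l\, .
\]
The function $U'$ obeys (\ref{B4}) with $e=e_l$, which involves the planes $x_l=x_m$. In $U$ we may replace $\phi_j$ by $S(e\cdot p/k)\phi_j$ with either $e=e_j$ or $e=e_j+e_l$, so $U$ obeys both bounds. Against the term of $U'$ with $m=j$ we use $e=e_j+e_l$, and against all other terms $e=e_j$. In this way the same plane never occurs twice in a product. Each factor $\langle kx_b\rangle^{-2}$ then integrates to $\OO(1/k)$, and
\[
|\langle U,U'\rangle|=\OO(k^{-7/2}+k^{-15/4}+k^{-4})\, .
\]
Hence $X^{(3)}\simeq0$, and
\be\label{T5}
\sum_{j\ne l}X_{jl}\simeq2\sum_{j<l}\bigg\{-\frac{\gamma_j\lambda_j+\gamma_l\lambda_l}{k^6}+\frac{\lambda_j\lambda_l}{k^7}\Pf_{jl}\Big[\frac{r^2}{\theta_j^2\theta_l^2}\Big]+\frac{\gamma_jg_{1l}\beta_{j;1l}+\gamma_lg_{1j}\beta_{l;1j}}{k^7}\bigg\}\|\xi_{jl}\|^2 .
\ee

\subsection{The coefficients}

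We add (\ref{T1})--(\ref{T4}) and (\ref{T5}). At order $k^{-7}$ the finite parts form the squares of (\ref{id1}) and (\ref{id2}). The coefficient of $\|\tau_b\phi_m\|^2$ is $c_{1m}^2c_b^2\Pf[t^{-4}]=0$. The coefficient of $\|\xi_{jl}\|^2$ is $w_{1;jl}$, in the form (\ref{wdef}).

At order $k^{-6}$ the coefficient of $\|\xi_{jl}\|^2$ is $-2\gamma_j(\lambda_1+\lambda_j)-2\gamma_l(\lambda_1+\lambda_l)$. We write
\[
\lambda_1+\lambda_j=c_{1j}(g_{1l}+g_{jl})+c_{1l}c_{jl}\Big(\frac1{2\mu_{jl}}+\frac1{2\mu_{1l}}\Big)\, ,
\]
and similarly for $\lambda_1+\lambda_l$. The second parts give $-2d_{1;jl}$. The first parts, together with the terms $\|\tau_b\phi_j\|^2$ of (\ref{T3}), give the interaction energy of $H_{1j}$ multiplied by $-2\gamma_jc_{1j}=-4\mu_{1j}c_{1j}^2$. Its potential energy, and the term containing $H\psi$, come from (\ref{T1}). Finally, $T'$ exceeds the kinetic energy of $H_{1j}$ by $\mu_{1j}p_j^2/2m_j^2$, which changes the $12$ in (\ref{T4}) to $10$. Summing over the particles of species $\sigma$ we obtain (\ref{D}) and (\ref{W}). This completes the proof of Theorem \ref{main}.

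\section{Short distance expansion of the one-body density matrix}\label{S5}

The spatially integrated Green's function is $G_\sigma(x)=\int e^{ikx}n_\sigma(k)\,dk/2\pi$. After multiplication by a smooth even cutoff equal to $1$ near the origin, the functions $|x|^3$, $|x|^5$ and $x^6\ln|x|$ have the Fourier transforms $12/k^4$, $-240/k^6$ and $720\pi/|k|^7$ at large $k$, up to rapidly decaying terms. Subtracting the appropriate multiples from $\re G_\sigma$ leaves an even function whose transform is $\OO(|k|^{-15/2})$. Its sixth derivative is H\"older continuous with exponent $1/2$. Therefore
\be\label{green}
\re G_\sigma(x)=N_\sigma-m_\sigma T_\sigma x^2+\frac{C_\sigma}{12}|x|^3+a_4x^4-\frac{D_\sigma}{240}|x|^5+\frac{W_\sigma}{720\pi}x^6\ln|x|+a_6x^6+\OO(|x|^{13/2})\, .
\ee
Here $N_\sigma$ and $T_\sigma$ are the particle number and kinetic energy of the species, $a_4=\frac1{24}\int[k^4\bar n_\sigma(k)-C_\sigma]\,dk/2\pi$, and $a_6$ is another state dependent constant. The first three terms were given in \cite{PK}. When $W_\sigma\ne0$ there is no expansion in powers of $|x|$ beyond fifth order.

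\section{Particular mixtures}\label{S6}

\subsection{Bose-Fermi mixtures and impurities}

Let species $A$ be bosonic with $N_A\ge2$, and let $B$ be fermionic or a single impurity. Then $\GG_{ABB}=\GG_{BBB}=0$, and $w_{A;AA}=0$ by (\ref{Omega}). Thus
\be\label{BF}
W_B=\tfrac12w_{B;AA}\,\GG_{AAB}\, ,\qquad W_A=w_{A;AB}\,\GG_{AAB}\, .
\ee
Put $\alpha=m_A/m_B$, $c=c_{AB}$ and $c'=c_{AA}$. In (\ref{w}) we have $z_2=(-1+i\sqrt{1+2\alpha})/2$ for the ordering $(B,A,A)$, and $z_2=(-\alpha+i\sqrt{1+2\alpha})/(1+\alpha)$ for $(A,A,B)$. Substitution gives
\begin{align}
w_{B;AA}&=\frac{4c^2(c'-\alpha c)}{(1+\alpha)^3(1+2\alpha)^{3/2}}\Big[(10+18\alpha)c'+(4+\alpha-14\alpha^2-5\alpha^3-2\alpha^4)c\Big]\, ,\label{wB}\\
w_{A;AB}&=\frac{c^2(c'-\alpha c)}{(1+\alpha)^3(1+2\alpha)^{3/2}}\Big[(5+10\alpha-6\alpha^2-30\alpha^3-35\alpha^4)c'\nonumber\\
&\hspace{4.5cm}+\alpha(7+28\alpha+18\alpha^2-20\alpha^3-\alpha^4)c\Big]\, .\label{wA}
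\end{align}
We show in Appendix \ref{A1} that $\GG_{AAB}>0$ in every Gibbs state at positive temperature, and in the ground state of the impurity problem. In these states the $|k|^{-7}$ tail and the logarithm in (\ref{green}) are present for all parameters outside the zero sets of (\ref{wB}) and (\ref{wA}). The ratio $W_A/W_B$, when defined, is independent of the state, the trap and the particle numbers.

\subsection{Equal masses}

For equal masses $z_2=\omega=e^{2\pi i/3}$ and $z_3=\bar\omega$. Let $s_i=c_{ij}c_{il}$ and $Z=s_1+\omega s_2+\bar\omega s_3$. In units $2m=1$ we have $m_*=1/(2\sqrt3)$ and $\Omega=-2Z$, and the square bracket in (\ref{w}) equals $\frac53\Omega+\frac23(s_1+s_2+s_3)$. Hence
\be\label{weq}
w_{1;23}=\frac2{3\sqrt3}\re\left[5Z^2-(s_1+s_2+s_3)Z\right] .
\ee
A cyclic permutation of the labels multiplies $Z$ by $\omega$ or $\bar\omega$, so $w_{1;23}+w_{2;31}+w_{3;12}=0$. For any number of components and any couplings we obtain the sum rule
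\be
\sum_\sigma W_\sigma=0\qquad\text{(equal masses)}\, .
\ee
In such a mixture the $|k|^{-7}$ tail appears only in the distributions of the separate species.

\section{The integrable case}\label{S7}

The only real linear relation among the $z_i$ is $z_1+z_2+z_3=0$. By (\ref{Omega}), $\Omega$ vanishes exactly when $c_{ij}c_{il}/m_i$ is independent of $i$. This means that at most one pair of the triple interacts, or that
\be\label{cond}
m_1m_2\,a_{12}=m_1m_3\,a_{13}=m_2m_3\,a_{23}\, .
\ee
For equal masses these are the cases in which three-body scattering is free of diffraction \cite{McG,Lam}. In particular, for equal masses and couplings, with $2m=1$ and $c_{ij}=c$,
\be
W_\sigma=0\, ,\qquad D_\sigma=c^2\sum_{\sigma'}\Big(\mathcal E_{\sigma\sigma'}+\frac52\mathcal K_{\sigma\sigma'}\Big)-4c^3\sum_{\sigma',\sigma''}\GG_{\sigma\sigma'\sigma''}\, ,
\ee
and this remains true in a trap. The vanishing of $W_\sigma$ does not imply integrability. It also occurs under (\ref{cond}) for unequal masses, and at accidental zeros such as $\alpha=1$, $c'=4c/7$ in (\ref{wB}) and (\ref{wA}). For two fermionic species all three-body contacts vanish, so $W_\sigma=0$ at any mass ratio.

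Condition (\ref{cond}) provides an exact check of the coefficients. For masses $(1,1,2)$ and $(c_{12},c_{13},c_{23})=(-2,-4,-4)$, the product state of McGuire type $\psi=e^{-|x_{12}|-2|x_{13}|-2|x_{23}|}$ solves the untrapped problem with $E=-9$. Direct integration gives, for particle $1$ and per unit length,
\[
n(k)=\frac{19}{3(1+k^2)(9+k^2)}-\frac{32}{1+k^2}\re\frac1{(3+ik)^2(7+ik)}=\frac{19}{3k^4}+\frac{1058}{3k^6}+\OO(k^{-8})\, .
\]
Treating the particles as three species, $(\GG,\mathcal K,\mathcal E)$ equals $(\frac14,4,\frac74)$ for the pair $12$ and $(\frac13,3,0)$ for the pair $13$. Also $\GG_{123}=1$ and $d_{1;23}=-368/3$. Equation (\ref{D}) gives $54+160/3+736/3=1058/3$, in agreement.

\section{Conclusions}\label{S8}

We have extended the Tan relation for general 1D mixtures from order $k^{-4}$ to order $|k|^{-7}$ and bounded the remainder. Three-body contacts first enter at order $k^{-6}$, together with the energy of colliding pairs. At order $|k|^{-7}$ they appear alone, with the weight (\ref{w}), and they produce a logarithm in the Green's function which is absent in the integrable models.

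The theorem concerns the even part of the distribution at finite $N$ and finite couplings. We have not shown that the remainder is uniform in the thermodynamic or impenetrable limits, and we do not claim that its exponent is optimal. For two fermionic species of different mass, any odd power of $1/|k|$ in $\bar n_\sigma$ must lie beyond the order reached here. Finding it would require derivatives of the wave-function at triple collisions.

\appendix

\section{Regularity of the wave-function}\label{A1}

To prove Lemma \ref{reg} we factor out the cusps, as was done for Coulomb systems in \cite{HHS}. Let $h_0$ be even, smooth away from the origin, equal to $|x|$ near it and constant at infinity (on the ring, periodic). Put $F=\frac12\sum_{i<j}c_{ij}h_0(x_i-x_j)$ and $\psi=e^F\psi_{\rm r}$. The delta functions in $TF$ cancel the interaction, so
\be\label{conj}
e^{-F}H\psi=T\psi_{\rm r}-\sum_i\frac{\partial_iF}{m_i}\,\partial_i\psi_{\rm r}+(V+V_F)\psi_{\rm r}\, ,
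\ee
with $\nabla F$ and $V_F$ bounded.

First let $H\psi=E\psi$ and $\|\psi\|=1$. We alternate the interior $W^{2,q}$ estimate for $T$ with Sobolev embedding \cite{GT}. After finitely many steps $q>4N$, so $\psi_{\rm r}\in C^{1,3/4}$. Its norm on the unit ball about $x$ is at most a polynomial in $|E|$ and $|x|$ times its $L^2$ norm on the ball of radius $2$.

On the line the trace inequality gives $H\ge T/2+\kappa\langle x\rangle^\delta-\mathrm{const}$ for some $\kappa,\delta>0$. We use the identity
\[
\langle v\psi,(H-E)v\psi\rangle=\sum_i\|\psi\,\partial_iv\|^2/2m_i
\]
with $v=\langle x\rangle^s/(1+\epsilon\langle x\rangle)^s$, for which $|\nabla v|\le sv$. Letting $\epsilon\to0$ gives
\[
\|\langle x\rangle^{s+\delta/2}\psi\|^2\le\mathrm{const}\,(1+|E|)\,\|\langle x\rangle^s\psi\|^2 .
\]
By induction, every polynomially weighted $C^{1,3/4}$ norm of $\psi_{\rm r}$ is bounded by a power of $1+|E|$, up to a constant.

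The same lower bound on $H$ and Neumann bracketing show that the number of levels below $E$ grows at most polynomially. On the ring this follows from $H\ge T/2-\mathrm{const}$. For a general $\psi$ we expand in eigenfunctions and apply the Cauchy-Schwarz inequality, which bounds each of these norms by a constant times $\|(1+H^2)^s\psi\|$.

Since $e^F$ is continuous and smooth in each sector, with bounded derivatives, $v\psi\in\PP$. Since $\psi_{\rm r}$ is $C^1$, the jumps of $\nabla\phi_j$ come only from $F|_{x_1=x_j}$. The coefficient of $|x_j-x_l|$ in this function is $(c_{1l}+c_{jl})/2$, and that of $|x_b|$ with $j\notin b$ is $c_b/2$. This gives (\ref{jumps}) and proves the lemma.

We now justify the positivity used in Sect.~\ref{S6}. By (\ref{conj}) the map $\psi\mapsto\psi_{\rm r}$ is continuous from the domain of $H$ to $W^{2,2}_{\rm loc}$. Hence $\psi\mapsto\xi_{ijl}$ is continuous into $L^2_{\rm loc}$. If $\GG_{AAB}$ vanished in a Gibbs state, this map would vanish on all eigenfunctions with the given statistics, and so on the whole domain. But the domain contains $e^F\psi_{\rm r}$ for every smooth compactly supported $\psi_{\rm r}$ with the right symmetry. Such a function can be nonzero at a point where only two $A$ particles and one $B$ particle coincide, which is a contradiction. For the ground state of the impurity problem, $|\psi|$ is also a minimizer, and Harnack's inequality \cite{GT} for (\ref{conj}) shows that it has no zeros.

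\section{Expansions near the collision planes}\label{A2}

Here we prove Lemma \ref{mult}. For $f\in\PP$ let $f^y(x)=f(x+y)$ and $y_b=y\cdot\nu_b$, and let $\nabla_bf$ be the mean of the two limits of $\nabla f$ at $x_b=0$. We claim that, for all $y$,
\begin{align}
f^y&=f+y\cdot\nabla f+\OO(|y|^{3/2})\, ,\label{C1}\\
\tau_bf^y&=\tau_bf+y\cdot\nabla_bf+\tfrac12|y_b|J_bf+\OO(|y|^{3/2})\, ,\label{C2}\\
\langle f,f^y\rangle&=\|f\|^2-\tfrac12\|y\cdot\nabla f\|^2+\tfrac1{12}\sum_b|y_b|^3\|J_bf\|^2+\OO(|y|^{7/2})\, .\label{C3}
\end{align}
For $|y|\ge1$ these are immediate, so let $|y|<1$. All pointwise errors below decay rapidly in $x$, and measures of sets are understood with this weight.

If the open segment from $x$ to $x+y$ crosses no plane, the Taylor error in (\ref{C1}) and (\ref{C2}) is $\OO(|y|^{7/4})$. The remaining $x$ form a set of measure $\OO(|y|)$, in the whole space or in the plane $x_b=0$ respectively. There the error is $\OO(|y|)$ because $f$ is Lipschitz. This proves (\ref{C1}) and (\ref{C2}).

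For (\ref{C3}) let $\Gamma(t)=\langle f,f^{ty}\rangle$ and $h=y\cdot\nabla f$. The function $\Gamma$ is even and
\[
\Gamma''(t)=-\langle h,h^{ty}\rangle=-\|h\|^2+\tfrac12\|h^{ty}-h\|^2 .
\]
For $0\le t\le1$ the difference $h^{ty}-h$ is $\OO(|y|^{7/4})$ when no plane is crossed. It is $\pm y_bJ_bf+\OO(|y|^{7/4})$ in the slab of width $t|y_b|$ where $x_b=0$ is crossed, except within $\OO(|y|)$ of a second plane. That exceptional set has measure $\OO(|y|^2)$, and on it the difference is $\OO(|y|)$. Thus
\[
\|h^{ty}-h\|^2=t\sum_b|y_b|^3\|J_bf\|^2+\OO(|y|^{7/2})\, ,
\]
and two integrations in $t$ give (\ref{C3}).

Now $M(p/k)f_k=e^{-ikx_m}\int f^{y/k}e^{-iy_m}d\mathfrak m(y)$. We insert (\ref{C1})--(\ref{C3}) and use
\[
\tfrac12|y_b|=-\Pf\int\frac{dt}{2\pi}\frac{e^{ity_b}}{t^2}\, ,\qquad\tfrac1{12}|y_b|^3=\Pf\int\frac{dt}{2\pi}\frac{e^{ity_b}}{t^4}\, .
\]
The first moment $\int y\,e^{-iy_m}d\mathfrak m=-i\nabla M(-e_m)$ is imaginary and produces the terms $iu/k$. This proves (\ref{B1})--(\ref{B3}).

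The kernel $\check S$ of $S$ is a Schwartz function whose moments all vanish. For $x$ outside the planes we therefore have
\[
S(e\cdot p/k)f(x)=\int\check S(t)\left[f(x+te/k)-f(x)-(t/k)\,e\cdot\nabla f(x)\right]dt\, .
\]
The bracket is $\OO(|t/k|^{7/4})$ unless a plane is crossed, in which case it is $\OO(|t|/k)$. Crossing $x_b=0$ requires $e\cdot\nu_b\ne0$ and $|t\,e\cdot\nu_b|\ge k|x_b|$. This gives (\ref{B4}) for $M=1$. The bound survives convolution with $\mathfrak m$ at scale $1/k$, since $\langle x+y\rangle^{-1}\le\sqrt2\,\langle y\rangle\langle x\rangle^{-1}$.

Finally, let $\mathcal R_s>0$ be the kernel of $r^s$. For $h\in\PP$ on the plane $x_b=0$,
\[
R^s\tau_b^*e^{-ikx_m}h=k^{1-2s}e^{-ikx_m}\int\mathcal R_s(y)\,\delta(kx_b+y_b)\,e^{-iy_m}h(x+y/k)\,dy\, .
\]
By the Gaussian representation of $r^s$, the integral of $\mathcal R_s(y)\delta(kx_b+y_b)$ against any power of $\langle y\rangle$ is bounded and decays exponentially in $k|x_b|$. On the ring the periodic images of the delta function are therefore negligible. At $x_b=0$, replacing $h(x+y/k)$ by $h(x)$ costs a factor $1/k$ and gives the first formula in (\ref{B5}). In general the expression is bounded by a constant times $k^{1-2s}\langle kx_b\rangle^{-2}\langle x\rangle^{-N}$. The $L^2$ norm of this function on a different plane is $\OO(k^{1/2-2s})$, which is the second formula.

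\end{document}
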